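\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\let\le\leqslant
\let\ge\geqslant
\newcommand{\bs}{\boldsymbol}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\Oc}{\mathcal O}
\newcommand{\mg}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\glN}{\mathfrak{gl}_N}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Bethe algebra in positive characteristic]
{Bethe algebra and differential operators with polynomial solutions
in positive characteristic}
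\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a field of characteristic $p>N$, we identify the Bethe algebra of the
$\glN$ Gaudin model with the algebra of functions on the scheme of Fuchsian
operators of order $N$ having prescribed exponents and a full set of polynomial
solutions. The Bethe algebra acts on singular vectors modulo the kernel of the
Shapovalov form, and this module is the regular representation. The same scheme
parametrizes rational curves in $\Gr(N,p)$ that meet osculating Schubert cells.
Every operator with a full set of polynomial solutions is covered. The result
implies the known theorem over $\C$ and extends it to commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Intersection numbers of Schubert cycles are multiplicities in tensor products
of $\glN$-modules. Mukhin, Tarasov and Varchenko explained this equality of
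numbers by an isomorphism of algebras. Over $\C$, the algebra of functions on an
intersection of osculating Schubert cycles is the Bethe algebra of the Gaudin
model acting on the multiplicity space. This is proved in \cite{MTV1} for $N=2$
and in \cite{MTV2} for all $N$.

The equality of numbers has a quantum version. Rational curves in $\Gr(N,p)$
meeting Schubert cycles are counted by fusion coefficients of level $p-N$, see
\cite{Wi}. For a prime $p$, these coefficients are multiplicities in tensor
products of $GL_N$-modules in characteristic $p$, see \cite{GM}. In this paper
we show that the quantum equality also comes from an isomorphism of algebras.

\subsection{}\label{data}
Let $k$ be a field of characteristic $p$, and let $2\le N<p$. Fix distinct
$z_1,\dots,z_n\in k$ and partitions $\bs\la=(\la^{(1)},\dots,\la^{(n)})$ and
$\mu$, each with at most $N$ parts, such that
\begin{equation}\label{cond}
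\la^{(s)}_1\le p-N,\qquad \mu_1-\mu_N\le p-N,\qquad
|\mu|=\sum_{s=1}^n|\la^{(s)}| .
\end{equation}
These data give three commutative algebras.

Let $L_{\bs\la}$ be the tensor product of the irreducible $GL_N$-modules with
highest weights $\la^{(s)}$. Let $E_{\bs\la}$ be the quotient of the space
$\Sing L_{\bs\la}[\mu]$ of singular vectors of weight $\mu$ by the kernel of the
Shapovalov form. The higher Gaudin Hamiltonians generate the Bethe algebra
$A_L\subset\End E_{\bs\la}$.

Let $C_P$ be the scheme of monic Fuchsian operators of order $N$ that divide
$(d/dx)^p$ and have singular points $z_1,\dots,z_n,\infty$, with exponents given
by $\la^{(1)},\dots,\la^{(n)},\mu$. Divisibility means that the operator has $N$
polynomial solutions independent over $k(x^p)$. Let $A_P$ be the algebra of
functions on $C_P$.

Let $C_G$ be the scheme of maps $\PP^1\to\Gr(N,p)$, of a degree determined by
$\mu$, that send $z_1^p,\dots,z_n^p,\infty$ to the Schubert cells osculating at
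$z_1,\dots,z_n,\infty$. Let $A_G$ be the algebra of functions on $C_G$.

\medskip\noindent
{\bf Theorem.} {\it There are natural isomorphisms $A_G\cong A_P\cong A_L$. The
$A_L$-module $E_{\bs\la}$ is isomorphic to the regular and to the coregular
representation.}

\medskip
The prime $p$ may be small compared with $n$ and $|\mu|$. Conditions \eqref{cond}
exclude nothing: every monic operator of order $N$ with a full set of polynomial
solutions is a point of some $C_P$, see Proposition \ref{all}. The remaining
orders are trivial. For $N=1$ the kernel is generated by one polynomial, for
$N=p$ the only such operator is $(d/dx)^p$, and for $N>p$ there is none.

If $p\ge\mu_1+N$, the maps are constant and the Shapovalov form is nondegenerate,
so the theorem has the same form as over $\C$. From this case we deduce the
isomorphism over every commutative ring in which $(\mu_1+N-1)!$ and the
differences $z_s-z_r$ are invertible, see Theorem \ref{rings}. Taking the ring to
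be $\C$ recovers the isomorphisms of \cite{MTV1} and \cite{MTV2}.

\subsection{}
In characteristic zero, Rybnikov \cite{R} proved cyclicity of the multiplicity
space for all semisimple Lie algebras. In characteristic $p$, the closest result
known to us is due to Varchenko \cite{V}. He identified the Bethe algebra for
$N=2$ and a single Bethe root, that is $\mu_2=1$, assuming $p>|\mu|+1$.

The points of $C_P$ are known as dormant opers. For $N=2$ they were counted by
Mochizuki \cite{Mo}, see also Osserman \cite{O}. Joshi and Pauly \cite{JP} and
Wakabayashi \cite{W1} described dormant opers by Quot schemes, and Section
\ref{GP} follows that idea. Wakabayashi \cite{W3} related dormant Miura opers to
the Bethe ansatz equations. Joshi \cite{Jo} asked what relation between dormant
opers and conformal blocks lies behind the appearance of the Verlinde formula.
The theorem gives an answer in genus zero and type A, with the fusion space
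realized as $E_{\bs\la}$. We do not treat other Lie types or higher genus.

As in \cite{MTV2}, we first study tensor powers of the vector representation and
then let the points collide. The argument there uses the Bethe ansatz and
characters of symmetric groups. Here they are replaced by the smoothness of a
space of rational curves and by an inequality for local multiplicities.

\subsection{}
In Section \ref{three} we define the three algebras. In Section \ref{epi} we
construct epimorphisms $A_G\to A_P\to A_L$.

In Section \ref{vector} we consider vector representations at variable points.
Theorem \ref{first}, the first main result, says that they give a line bundle on
the space of rational curves.

In Section \ref{collide} we deduce that $E_{\bs\la}$ is cyclic and that
$\dim A_G\le\dim E_{\bs\la}$. This gives the second main result, Theorem
\ref{second}, which is the theorem stated above.

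Section \ref{appl} contains the applications. The Appendix has two examples
showing how small characteristic differs from characteristic zero.

\section{Three algebras}\label{three}

We keep the data of Section \ref{data} and put $m=|\mu|$, $m_s=|\la^{(s)}|$,
$\p=d/dx$. All constructions commute with extension of the field, and the
assertions of the theorem descend. So we assume that $k$ is algebraically closed.

\subsection{Partitions and tilting modules}
For a partition $\la$ with at most $N$ parts, set
\[
\hat\la_i=\la_i+N-i,\qquad \chi_\la(\al)=\prod_{i=1}^N(\al-\hat\la_i)\in\mathbb F_p[\al].
\]
Call $\la$ {\it admissible} if $\la_1-\la_N\le p-N$, and {\it small} if
$\la_1\le p-N$. For admissible $\la$ the numbers $\hat\la_i$ are distinct modulo $p$.

\subsubsection{}\label{resid}
{\bf Lemma.} {\it If $\la,\nu$ are admissible, $|\la|=|\nu|$ and
$\chi_\la=\chi_\nu$, then $\la=\nu$.}

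\begin{proof}
The $\hat\la_i$ are $N$ consecutive terms of the increasing sequence of integer
roots of $\chi_\la$. Such a set of terms is determined by its sum.
\end{proof}

\subsubsection{}\label{tilt}
Let $G=GL_N(k)$ and $V=k^N$. A tilting module is {\it negligible} if all its
indecomposable summands have dimension divisible by $p$. We use the following
facts, see \cite{GM} and \cite[Chapter II.E]{J}.
\begin{enumerate}
\item[(a)] Duals, direct summands and tensor products of tilting modules are
tilting. The tensor product of a negligible and a tilting module is negligible.
\item[(b)] For admissible $\la$, the Weyl module $L_\la$ is irreducible, tilting
and not negligible. All other indecomposable polynomial tilting modules are
negligible.
\item[(c)] For admissible $\la$, the module $L_\la\otimes V$ is the direct sum of
a negligible module and the modules $L_\nu$, where $\nu$ runs over the admissible
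partitions obtained by adding a box to $\la$.
\end{enumerate}

For an admissible $\nu$ and a tilting module $T$, put
\[
Q_\nu(T)=\Hom_G(L_\nu,T)\big/\{f\mid gf=0\text{ for all }g\in\Hom_G(T,L_\nu)\}.
\]
This is an additive functor of $T$. It vanishes on negligible modules, and
$\dim Q_\nu(T)$ is the multiplicity of $L_\nu$ as a direct summand of $T$.

For a tuple $\bs\nu=(\nu^{(1)},\dots,\nu^{(n)})$ of admissible partitions, put
$L_{\bs\nu}=\bigotimes_sL_{\nu^{(s)}}$ and $E_{\bs\nu}=Q_\mu(L_{\bs\nu})$. The
space $\Hom_G(L_\mu,L_{\bs\nu})$ is the space $\Sing L_{\bs\nu}[\mu]$ of vectors
of weight $\mu$ fixed by the upper unitriangular group. Every map
$L_{\bs\nu}\to L_\mu$ is the Shapovalov adjoint of a map $L_\mu\to L_{\bs\nu}$.
Hence $E_{\bs\nu}$ is the quotient of $\Sing L_{\bs\nu}[\mu]$ by the kernel of the
Shapovalov form.

\subsubsection{}\label{decomp}
{\bf Lemma.} {\it For polynomial tilting modules $T_1,\dots,T_n$, the rule
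$f\otimes f_1\otimes\dots\otimes f_n\mapsto(f_1\otimes\dots\otimes f_n)\circ f$
gives an isomorphism, natural in the $T_s$,}
\[
\bigoplus_{\bs\nu}E_{\bs\nu}\otimes\bigotimes_{s=1}^nQ_{\nu^{(s)}}(T_s)
\ \longrightarrow\ Q_\mu(T_1\otimes\dots\otimes T_n).
\]

\begin{proof}
If $f_s$ is zero in $Q_{\nu^{(s)}}(T_s)$, it factors through a negligible summand
of $T_s$. Then $f_1\otimes\dots\otimes f_n$ factors through a negligible module.
So the map is well defined. By additivity, bijectivity may be checked for
indecomposable $T_s$, where it follows from (a) and (b).
\end{proof}

\subsubsection{}\label{chains}
By (c) and Lemma \ref{decomp}, the space $Q_\nu(V^{\otimes|\nu|})$ has a basis
labeled by the chains $\emptyset=\nu^0\subset\nu^1\subset\dots\subset\nu$ of
admissible partitions growing by one box at a time. The basis vector is the
composition of the embeddings $L_{\nu^a}\to L_{\nu^{a-1}}\otimes V$. A chain
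exists, since removing a box from the last of the longest rows preserves
admissibility. Hence
\begin{equation}\label{bound}
0<\dim Q_\nu(V^{\otimes|\nu|})\le f^\nu,
\end{equation}
where $f^\nu$ is the number of standard tableaux of shape $\nu$.

\subsection{Algebra $A_P$}
Let $\tau=\prod_s(x-z_s)$. For a commutative $k$-algebra $R$, consider operators
\begin{equation}\label{fuchs}
D=\p^N+\sum_{i=1}^Nb_i(x)\,\p^{N-i},\qquad \tau^ib_i\in R[x],\qquad
\deg\tau^ib_i\le i(n-1).
\end{equation}
The {\it indicial polynomial} of $D$ at $z\in k$ is
$\sum_{i=0}^Nc_i\,\al(\al-1)\cdots(\al-N+i+1)$, where $c_0=1$ and $c_i$ is the
value of $(x-z)^ib_i$ at $z$. At infinity we take for $c_i$ the value of $x^ib_i$.
By the {\it coefficients} of an operator we mean the coefficients of the
expansions of the $b_i$ in powers of $x^{-1}$.

The scheme $C_P$ is defined by two conditions on the operator \eqref{fuchs}.
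\begin{enumerate}
\item[(i)] The indicial polynomial is $\chi_{\la^{(s)}}$ at $z_s$ and $\chi_\mu$
at infinity.
\item[(ii)] The remainder of $\p^p$ on right division by $D$ is zero, that is,
$\p^p=D'D$ for a differential operator $D'$ over $R[x,\tau^{-1}]$.
\end{enumerate}
This is an affine scheme of finite type. Its algebra of functions $A_P$ is
generated by the coefficients of $D$.

\subsection{Algebra $A_L$}
Let $e_{ij}$ be the standard generators of $\glN$. On a tensor product of $n$
modules put $e_{ij}(x)=\sum_se_{ij}^{(s)}/(x-z_s)$, and let $Z$ be the matrix with
entries $Z_{ij}=\delta_{ij}\p-e_{ij}(x)$. The {\it universal differential
operator} is the column determinant
\[
\D=\cdet Z=\sum_{\sigma\in S_N}(-1)^\sigma Z_{\sigma(1)1}\cdots Z_{\sigma(N)N}
=\p^N+\sum_{i=1}^NB_i(x)\,\p^{N-i}.
\]
It has the form \eqref{fuchs}. Over $\C$, its coefficients commute with each other
and are $GL_N$-invariant \cite{T}, \cite{MTV3}. These are identities over
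$\Z[z_1,\dots,z_n]$, so they hold over $k$, also for variable or coinciding $z_s$.
Thus the coefficients of $\D$ act on $E_{\bs\la}$. The unital algebra they generate
there is the {\it Bethe algebra} $A_L$.

\subsubsection{}\label{indic}
{\bf Lemma.} {\it Let $\bs\nu$ be a tuple of admissible partitions. On
$E_{\bs\nu}$, the indicial polynomial of $\D$ is $\chi_{\nu^{(s)}}$ at $z_s$ and
$\chi_\mu$ at infinity.}

\begin{proof}
Let $n=1$ and $z_1=0$. The indicial polynomial has $G$-invariant coefficients in
$U(\glN)$, so it acts on $L_\nu$ by a scalar. On the highest vector, $\D$ acts as
$(\p-\nu_1/x)\cdots(\p-\nu_N/x)$. So the scalar is $\chi_\nu$. For general $n$, the
same elements of $U(\glN)$ appear at $z_s$, acting on the $s$-th factor, and at
infinity, acting diagonally.
\end{proof}

\subsection{Algebra $A_G$}
Let $P\subset k[x]$ be the space of polynomials of degree less than $p$, and let
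$\Gr=\Gr(N,P)$. For a small $\la$ and $z\in k$, let $\Omega_\la(z)\subset\Gr$ be
the Schubert cell of subspaces with a basis
$(x-z)^{\hat\la_i}+(\text{higher powers})$, $i=1,\dots,N$.

Let $\bar\mu_i\in\{0,\dots,p-1\}$ be the residue of $\hat\mu_i$, and put
$\delta=\sum_i(\hat\mu_i-\bar\mu_i)/p$. Let $\Omega_\mu(\infty)\subset\Gr$ be the
cell of subspaces with a basis $x^{\bar\mu_i}+(\text{lower powers})$. Its
dimension is $m-p\delta$.

Let $X$ be the scheme of maps $\varphi:\PP^1\to\Gr$ of degree $\delta$ with
$\varphi(\infty)\in\Omega_\mu(\infty)$. Let $C_G\subset X$ be the subscheme given by
\[
\varphi(z_s^p)\in\Omega_{\la^{(s)}}(z_s),\qquad s=1,\dots,n,
\]
and let $A_G$ be its algebra of regular functions.

\subsubsection{}\label{smooth}
{\bf Lemma.} {\it The scheme $X$ is smooth and irreducible of dimension $m$.}

\begin{proof}
We recall the standard argument, cf.\ \cite{S}. The tangent bundle of $\Gr$ is
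globally generated. So the scheme of all maps of degree $\delta$ is smooth of pure
dimension $p\delta+N(p-N)$. A map is a subbundle $S\subset P\otimes\Oc$ of degree
$-\delta$. The subbundles of a given splitting type form an irreducible set of
dimension $p\delta+N(p-N)-h^1(\End S)$. Only the balanced type has $h^1=0$, and it
occurs since $N<p$. So the scheme of maps is irreducible.

Evaluation at infinity is $GL(P)$-equivariant, hence is a Zariski locally trivial
fibration over $\Gr$. Its fiber is therefore smooth and irreducible of dimension
$p\delta$.
\end{proof}

\subsubsection{}\label{wr}
Identify the coordinate $y$ on $\PP^1$ with $x^p$. Then $R[x]=P\otimes R[y]$, and
$\p$ is $R[y]$-linear. An $R$-point $\varphi$ of $X$ is a subbundle $S_\varphi$ on
$\PP^1_R$. Its sections over the affine line form a direct summand
$M_\varphi\subset R[x]$ of rank $N$ over $R[y]$.

Locally on $\Spec R$, choose a generator $\omega$ of $\bigwedge^NM_\varphi$ coming
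from an isomorphism $\det S_\varphi\cong\Oc(-\delta)$. In the formal neighborhood
of infinity, $S_\varphi$ has a basis $f_i=x^{\bar\mu_i}+(\text{lower powers})$ with
$f_i\in R((x^{-1}))$. The element $\omega$ equals
$y^\delta f_1\wedge\dots\wedge f_N$ up to a unit of $R[[y^{-1}]]$. The Wronskian is
$R[y]$-multilinear, and
\begin{equation}\label{vdm}
\Wr(x^{j_1},\dots,x^{j_N})=\prod_{a<b}(j_b-j_a)\cdot x^{j_1+\dots+j_N-N(N-1)/2}.
\end{equation}
Hence $\Wr(\omega)$ is a unit times a monic polynomial $W_\varphi$ of degree $m$.
For a map of another degree $\delta'$ with the same condition at infinity, the
degree would be $m+p(\delta'-\delta)$.

Define the monic operator $D_\varphi=\p^N+\sum_ib_i\p^{N-i}$ by
$D_\varphi u=\Wr(\omega\wedge u)/\Wr(\omega)$. It annihilates $M_\varphi$. The
functions $W_\varphi b_i$ are polynomials, and the basis $f_i$ shows that
$b_i=O(x^{-i})$ at infinity.

Let $\varphi$ be a $k$-point. The kernel of $D_\varphi$ in $k(x)$ has dimension at
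most $N$ over $k(x^p)$. So its kernel in $k[x]$ is exactly $M_\varphi$, and
$D_\varphi$ determines $\varphi$. If $\varphi(z^p)\in\Omega_\la(z)$, then
$M_\varphi$ has a local basis with zeros of orders $\hat\la_i$ at $z$, because
$y-z^p=(x-z)^p$. By \eqref{vdm}, $W_\varphi$ then has a zero of order exactly
$|\la|$ at $z$. In particular,
\begin{equation}\label{WG}
W_\varphi=\prod_{s=1}^n(x-z_s)^{m_s}\qquad\text{for }\varphi\in C_G(k).
\end{equation}

\section{Two epimorphisms}\label{epi}

\subsection{Epimorphism $\psi_{GP}:A_G\to A_P$}\label{GP}

\subsubsection{}\label{thmGP}
{\bf Theorem.} {\it Let $D$ be the tautological operator over $R=A_P$. There is an
$R$-point $\varphi$ of $C_G$ with $D_\varphi=D$. The resulting homomorphism
$\psi_{GP}:A_G\to A_P$ is surjective.}

\begin{proof}
The operator $\p^p$ is central and $D$ is monic, so $D'D=\p^p$ implies $DD'=\p^p$.
Fix $z\in k$. Put $\la=\la^{(s)}$ if $z=z_s$, and $\la=\emptyset$ otherwise. Let
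$\xi=x-z$ and $\vartheta=\xi\p$. The operators $\Theta=\xi^ND$ and
$\Theta'=\xi^pD'\xi^{-N}$ satisfy
\[
\Theta'\Theta=\Theta\Theta'=\xi^p\p^p=\vartheta^p-\vartheta .
\]
The operator $\Theta$ is a monic element of $R[[\xi]][\vartheta]$. By division with
remainder, so is $\Theta'$. Modulo $\xi$ they are $\chi_\la(\vartheta)$ and
$\chi^*(\vartheta)$, where $\chi^*(\al)=(\al^p-\al)/\chi_\la(\al)$.

We have $\chi^*(\hat\la_i)\in\mathbb F_p^\times$, and $\vartheta^p-\vartheta$ acts
by zero on $R[[\xi]]$. So
\[
f_i=\Theta'\xi^{\hat\la_i}/\chi^*(\hat\la_i)=\xi^{\hat\la_i}+(\text{higher powers})
\]
are solutions of $D$. If $j$ is not congruent to any $\hat\la_i$ modulo $p$, then
$\chi_\la(j)$ is a unit, so no nonzero solution starts with $\xi^j$. Therefore the
kernel of $D$ in $R[[\xi]]$ is the free $R[[\xi^p]]$-module with basis
$f_1,\dots,f_N$. It is a direct summand.

The same argument with $\Theta=x^ND$ and $\vartheta=x\p$ applies to
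$P\otimes R[[y^{-1}]]=x^{p-1}R[[x^{-1}]]$. It gives a basis of solutions
$x^{\bar\mu_i}+(\text{lower powers})$.

Let $S\subset P\otimes\Oc$ be the sheaf of solutions of $D$ on $\PP^1_R$.
Completion is flat, and the formal neighborhoods above contain all closed points of
$\PP^1_R$. So $S$ is a subbundle of rank $N$, and the corresponding map $\varphi$
satisfies all the Schubert conditions. At any closed point of $\Spec R$, its
Wronskian has exactly $\sum_sm_s=m$ zeros. By Section \ref{wr}, the degree of
$\varphi$ is $\delta$.

The operator $D-D_\varphi$ has order less than $N$ and annihilates $M_\varphi$,
whose Wronskian is not a zero divisor. Hence $D=D_\varphi$. The coefficients of
$D_\varphi$ are regular functions on $X$, and they map to generators of $A_P$.
\end{proof}

\subsection{Epimorphism $\psi_{PL}:A_P\to A_L$}

\subsubsection{}\label{thmPL}
{\bf Theorem.} {\it The operator $\D$ acting on $E_{\bs\la}$ is an $A_L$-point of
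$C_P$. Hence there is an epimorphism $\psi_{PL}:A_P\to A_L$ sending the
coefficients of $D$ to those of $\D$.}

\medskip
Related factorizations of powers of $\p$ appear in Purbhoo's identity in
characteristic zero \cite{P} and in the duality for dormant opers \cite{W2}.

\begin{proof}
Condition (i) is Lemma \ref{indic}. To prove (ii), write the inverse
pseudodifferential operator as
\[
\D^{-1}=\sum_{j\ge0}C_j(x)\,\p^{-N-j}.
\]
Each $C_j$ is a differential polynomial in the $B_i$ with integer coefficients. It
is homogeneous of weight $j$ if the $r$-th derivative of $B_i$ has weight $i+r$. We
claim that
\begin{equation}\label{van}
C_j=0\ \text{ on }E_{\bs\la}\qquad\text{for }p-N<j<p .
\end{equation}

The matrix $Z$ is a Manin matrix: $[Z_{ij},Z_{ab}]=[Z_{aj},Z_{ib}]$. For such
matrices in characteristic zero, the MacMahon Master Theorem
\cite[Theorem 2.2 and Section 1.2]{MR} states that
\[
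\bigl(\cdet(u+Z)\bigr)^{-1}=\sum_{j\ge0}(-1)^j\Phi_j\,u^{-N-j},\qquad
\Phi_j=\tr\,(\mathrm{Sym}_j\,Z_1\cdots Z_j).
\]
Here $u$ is a central variable, $Z_a$ is $Z$ acting in the $a$-th of $j$ auxiliary
spaces, and $\mathrm{Sym}_j$ is the normalized symmetrizer. The left side is
obtained from $\D^{-1}$ by substituting $\p+u$ for $\p$. So $(-1)^jC_j$ is the term
of order zero in the differential operator $\Phi_j$. For $j<p$ this identity has
denominators prime to $p$, and it holds over $k$.

If the auxiliary space is taken to be $V^*$, then $Z$ is $G$-equivariant. So $C_j$
is the partial trace over $U=S^jV^*$ of a $G$-endomorphism of
$U\otimes L_{\bs\la}$ depending on $x$. Such a trace factors through
$U^*\otimes U\otimes L_{\bs\la}$. For $j<p$ the module $U$ is irreducible and
tilting, of dimension $\binom{N+j-1}{j}$. For $p-N<j<p$ this dimension is divisible
by $p$. Then $U^*\otimes U\otimes L_{\bs\la}$ is negligible, which proves
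\eqref{van}.

Now work over $A_L$, and put $\D'=\sum_{j=0}^{p-N}C_j\p^{p-N-j}$. By \eqref{van},
the operator $\p^p\D^{-1}-\D'$ has order at most $-N$, and its coefficient of
$\p^{-N}$ is $C_p$. Multiplying by $\D$ on either side gives differential operators
of order at most zero, so
\[
\p^p-\D'\D=\p^p-\D\D'=C_p .
\]
It follows that $C_p$ commutes with $\D$. Comparing the coefficients of $\p^{N-1}$
gives $N\,dC_p/dx=0$. So the Laurent expansion of $C_p$ at $z_s$ contains only
powers divisible by $p$.

By homogeneity, $C_p$ vanishes at infinity and has a pole of order at most $p$ at
$z_s$. Let $\gamma$ be its coefficient of $(x-z_s)^{-p}$. The indicial polynomial
of $\D'\D$ at $z_s$ is $\al^p-\al-\gamma$, and it is divisible by
$\chi_{\la^{(s)}}$. Evaluating at a root of $\chi_{\la^{(s)}}$, which lies in
$\mathbb F_p$, gives $\gamma=0$. Thus $C_p$ has no poles, and $C_p=0$.
\end{proof}

\section{Vector representations and the Wronski map}\label{vector}

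\subsection{Algebra $A_V$}
Let $k[\bs t]=k[t_1,\dots,t_m]$, let $A_S\subset k[\bs t]$ be the algebra of
symmetric polynomials, and let $K$ be the field of fractions of $A_S$. We regard
$\Spec A_S$ as the space of monic polynomials of degree $m$, and denote the maximal
ideal of a polynomial $W$ by $\mg_W$. Put
\[
\V=Q_\mu(V^{\otimes m})\otimes k[\bs t].
\]
The group $S_m$ permutes the factors of $V^{\otimes m}$ and the variables
simultaneously. Let $\V^S$ be the space of invariants.

Let $Y$ be the affine space of tuples of polynomials $(W,g_1,\dots,g_N)$, where $W$
is monic of degree $m$ and $\deg g_i\le i(m-1)$. By Section \ref{wr} there is a
morphism, injective on $k$-points,
\[
\iota:X\to Y,\qquad\varphi\mapsto(W_\varphi,\,W_\varphi b_1,\dots,W_\varphi^Nb_N).
\]

Consider the universal operator $\D$ for $V^{\otimes m}$ with points
$t_1,\dots,t_m$. The substitution $W\mapsto\prod_a(x-t_a)$, $g_i\mapsto W^iB_i$
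defines an action of $k[Y]$ on $\V$. It is $k[\bs t]$-linear and commutes with
$S_m$. Let $A_V\subset\End_{k[\bs t]}\V$ be the image of $k[Y]$, and let
$C_V=\Spec A_V\subset Y$. The algebra $A_V$ contains $A_S$, and it is a finite
torsion-free $A_S$-module.

For $\bs c\in k^m$, let $\V(\bs c)$ be the $A_V$-module obtained from $\V$ by
setting $\bs t=\bs c$.

\subsubsection{}\label{fiber}
{\bf Lemma.} {\it If $W=\prod_a(x-c_a)$, then the $A_V$-module $\V/\mg_W\V$ has a
filtration with $m!$ quotients, each isomorphic to $\V(\bs c)$.}

\begin{proof}
The $k[\bs t]$-module $k[\bs t]/\mg_Wk[\bs t]$ has length $m!$ and is supported on
the permutations of $\bs c$. Tensor a composition series with the free module $\V$.
The $S_m$-action identifies the modules $\V(\sigma\bs c)$ with $\V(\bs c)$.
\end{proof}

\subsubsection{}\label{generic}
{\bf Lemma.} {\it The scheme $C_V$ is nonempty and reduced. Each of its components
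has dimension $m$ and dominates $\Spec A_S$. Over $A_V\otimes_{A_S}K$, the modules
$\V^S\otimes_{A_S}K$ and $\V\otimes_{A_S}K$ are free of ranks $1$ and $m!$.}

\begin{proof}
We use the degeneration of Gaudin Hamiltonians to Jucys--Murphy elements, cf.\
\cite{MTV4}. If $P_{ab}$ denotes the transposition of factors, then
\begin{equation}\label{B2}
B_2(x)=\sum_{a<b}\frac{1-P_{ab}}{(x-t_a)(x-t_b)} .
\end{equation}
So the $k(\bs t)$-span of $A_V$ contains the operators
$H_a=\sum_{b\ne a}P_{ab}/(t_a-t_b)$. For $t_a=\varepsilon^{-a}$, the operator
$t_aH_a$ is regular at $\varepsilon=0$ with value $J_a=\sum_{b<a}P_{ab}$.

The values of the Casimir element show that $J_a$ is diagonal in the basis of
Section \ref{chains}. Its eigenvalue is $\nu^{a-1}_i+1-i$, where $i$ is the row of
the $a$-th box. These numbers are distinct modulo $p$ for different $i$. So the
joint eigenvalues determine the chain, and some combination $\sum_a\gamma_aJ_a$ has
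distinct eigenvalues. Hence $\sum_a\gamma_at_aH_a$ has nonzero discriminant.

By Galois descent,
$\V^S\otimes_{A_S}k(\bs t)=Q_\mu(V^{\otimes m})\otimes k(\bs t)$. This space is
nonzero by \eqref{bound}. The commutative algebra $A_V\otimes_{A_S}k(\bs t)$ acts on
it faithfully and contains an operator with distinct eigenvalues. So the algebra is
generated by this operator, it is reduced, and the space is its regular
representation.

Thus $A_V\otimes K$ is a product of fields, and $\V^S\otimes K$ is free of rank
one. The rank of $\V\otimes K$ is $[k(\bs t):K]=m!$. The remaining claims hold
because $A_V$ is finite and torsion-free over $A_S$.
\end{proof}

\subsubsection{}\label{open}
{\bf Lemma.} {\it The map $\iota$ is an open embedding of $X$ into $C_V$.}

\begin{proof}
Take a closed point of $C_V$ over a polynomial $\prod_a(x-c_a)$ with distinct
roots. Since $\V$ is a finite faithful $A_V$-module, Lemma \ref{fiber} shows that
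the point lies in the support of $\V(\bs c)$. Apply Theorems \ref{thmPL} and
\ref{thmGP} and formula \eqref{WG} to $m$ one-box partitions placed at the $c_a$.
They show that the point lies in $\iota(X)$. Such points are dense in $C_V$ by Lemma
\ref{generic}. Since $X$ is irreducible of dimension $m$, the scheme $C_V$ is the
closure of $\iota(X)$.

Let $\mathrm{Quot}$ be the projective scheme of subsheaves of $P\otimes\Oc$ of rank
$N$ and degree $-\delta$. It contains $X$ as a locally closed subscheme. Let
$\Gamma\subset\mathrm{Quot}\times C_V$ be the closed subscheme on which the operator
$W^N\p^N+\sum_ig_iW^{N-i}\p^{N-i}$ annihilates the subsheaf. The graph of $\iota$ is
locally closed in $\Gamma$. The projection $\Gamma\to C_V$ is proper and has dense
image, so it is surjective.

Let $\varphi\in X(k)$, and let $S'$ be an $R$-point of the fiber of $\Gamma$ over
$\iota(\varphi)$. The kernel of $D_\varphi$ in $R[x]$ is $M_\varphi\otimes R$, so
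$S'\subset S_\varphi\otimes R$. The two quotients of $P\otimes\Oc$ are $R$-flat and
have the same Hilbert polynomial. Hence $S'=S_\varphi\otimes R$, and the fiber is a
reduced point.

It follows that $\Gamma\to C_V$ is a closed embedding over a neighborhood of
$\iota(X)$. It is an isomorphism there, being surjective onto a reduced scheme. So
$\iota$ is a locally closed embedding with dense image in the reduced scheme $C_V$.
\end{proof}

\subsection{First main theorem}
For an $A_V$-module $F$ and $\varphi\in X(k)$, let $F_\varphi$ denote the
localization at $\iota(\varphi)$. If $F$ is finite-dimensional, this is a
generalized eigenspace. By Lemma \ref{open}, $(A_V)_\varphi$ is the local ring
$\Oc_\varphi$ of $X$ at $\varphi$.

\subsubsection{}\label{first}
{\bf Theorem.} {\it For every $\varphi\in X(k)$, the $\Oc_\varphi$-modules
$(\V^S)_\varphi$ and $\V_\varphi$ are free of ranks $1$ and $m!$.}

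\begin{proof}
The ring $\Oc_\varphi$ is regular of dimension $m$ by Lemma \ref{smooth}. The module
$\V$ is free over $A_S$, so $\V_\varphi$ has depth $m$. By the Auslander--Buchsbaum
formula it is free.

The module $(\V^S)_\varphi$ is the kernel of the map
$\V_\varphi\to\bigoplus_{\sigma\in S_m}\V_\varphi$, $v\mapsto(\sigma v-v)_\sigma$,
between free modules. Hence it is reflexive. The ranks are given by Lemma
\ref{generic}. A reflexive module of rank one over a regular local ring is free,
since the ring is factorial.
\end{proof}

\subsubsection{}\label{length}
{\bf Corollary.} {\it If $W=W_\varphi=\prod_a(x-c_a)$, then
$\dim\Oc_\varphi/\mg_W\Oc_\varphi=\dim\V(\bs c)_\varphi$.}

\begin{proof}
By Theorem \ref{first} and Lemma \ref{fiber}, each side multiplied by $m!$ equals
$\dim(\V/\mg_W\V)_\varphi$.
\end{proof}

\section{Collision of points}\label{collide}

\subsection{The module $\V(\bs c)$}
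Let $\bs c\in k^m$ consist of $m_1$ copies of $z_1$, followed by $m_2$ copies of
$z_2$, and so on. Its stabilizer is $S_{\bs m}=S_{m_1}\times\dots\times S_{m_n}$.
Put $W=\prod_s(x-z_s)^{m_s}$. Lemma \ref{decomp} with $T_s=V^{\otimes m_s}$ gives
\[
\V(\bs c)=\bigoplus_{\bs\nu}E_{\bs\nu}\otimes U_{\bs\nu},\qquad
U_{\bs\nu}=\bigotimes_{s=1}^nQ_{\nu^{(s)}}(V^{\otimes m_s}),
\]
where the $\nu^{(s)}$ are admissible and $|\nu^{(s)}|=m_s$. The group $S_{\bs m}$
acts on the second factors. The algebra $A_V$ acts on the first factors through the
universal operator of $L_{\bs\nu}$, because the maps $f_1\otimes\dots\otimes f_n$
intertwine the series $e_{ij}(x)$. The image of $A_V$ in $\End E_{\bs\la}$ is $A_L$.

In the next three lemmas, $\varphi$ is a $k$-point of $C_G$. By \eqref{WG},
$W_\varphi=W$.

\subsubsection{}\label{isol}
{\bf Lemma.} {\it We have $\V(\bs c)_\varphi=(E_{\bs\la})_\varphi\otimes U_{\bs\la}$.}

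\begin{proof}
Suppose that $(E_{\bs\nu})_\varphi\ne0$. By Lemma \ref{indic}, $D_\varphi$ has
indicial polynomial $\chi_{\nu^{(s)}}$ at $z_s$. It also has solutions with zeros of
orders $\hat\la^{(s)}_i$ there. So $\chi_{\nu^{(s)}}=\chi_{\la^{(s)}}$, and
$\bs\nu=\bs\la$ by Lemma \ref{resid}.
\end{proof}

\subsubsection{}\label{cyclic}
{\bf Lemma.} {\it The $A_V$-module $(E_{\bs\la})_\varphi$ is cyclic.}

\begin{proof}
Let $\n\subset k[\bs t]$ be the maximal ideal of $\bs c$. Put
$F_r=(\V/\n^{r+1}\V)^{S_{\bs m}}$ for $r\ge0$, and $F_{-1}=0$. The group $S_{\bs m}$
preserves the degree in the variables $t_a-c_a$. So every element of $F_r$ lifts to
an $S_{\bs m}$-invariant $v\in\V$.

Choose a polynomial $q$ congruent to $1$ modulo $\n^{r+1}$ and vanishing to order
$r+1$ at the other points of the $S_m$-orbit of $\bs c$. Replacing $q$ by the product
of its $S_{\bs m}$-translates, we make it $S_{\bs m}$-invariant. Then
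$\sum_{\sigma\in S_m/S_{\bs m}}\sigma(qv)$ lies in $\V^S$ and is congruent to $v$.
Thus $\V^S\to F_r$ is surjective, and $(F_r)_\varphi$ is cyclic by Theorem
\ref{first}.

The kernel of $F_r\to F_{r-1}$ is $(\V(\bs c)\otimes\n^r/\n^{r+1})^{S_{\bs m}}$. By
Lemma \ref{isol}, its localization is
\[
(E_{\bs\la})_\varphi\otimes I_r,\qquad
I_r=(U_{\bs\la}\otimes\n^r/\n^{r+1})^{S_{\bs m}} .
\]
We have $U_{\bs\la}\ne0$ by \eqref{bound}. Since $S_{\bs m}$ acts faithfully on
$k[\bs t]$, Galois descent gives $(U_{\bs\la}\otimes k[\bs t])^{S_{\bs m}}\ne0$. So
some $I_r$ is nonzero. For the least such $r$ we get
$(F_r)_\varphi=(E_{\bs\la})_\varphi\otimes I_r$. Hence $(E_{\bs\la})_\varphi$ is a
quotient of a cyclic module.
\end{proof}

\subsection{Local multiplicities}
The scheme $C_G$ is finite. Indeed, its points lie in one fiber of the finite map
$C_V\to\Spec A_S$. Let $A_{G,\varphi}$ be its local algebra at $\varphi$.

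\subsubsection{}\label{mult}
{\bf Lemma.} {\it We have $\dim A_{G,\varphi}\le\dim(E_{\bs\la})_\varphi$.}

\begin{proof}
Fix $s$, and write $\la=\la^{(s)}$, $\xi=x-z_s$. Near $y=z_s^p$, the tautological
subbundle has a basis over $\Oc_\varphi[[\xi^p]]$ of the form
\[
f_i=\sum_{j\ge0}u_{ij}\,\xi^j,\qquad u_{i,\hat\la_r}=\delta_{ir}.
\]
The Schubert condition at $z_s$ is the vanishing of the $u_{ij}$ with $j<\hat\la_i$
and $j\notin\{\hat\la_1,\dots,\hat\la_N\}$. Give such a $u_{ij}$ the weight
$\hat\la_i-j$. There are $m_s$ of these elements, and their weights are the hook
lengths of $\la$.

Collecting them for all $s$, we obtain elements $u_1,\dots,u_m\in\Oc_\varphi$ with
weights $h_1,\dots,h_m$, such that
\[
A_{G,\varphi}=\Oc_\varphi/(u_1,\dots,u_m),\qquad
\prod_sm_s!\Big/\prod_ah_a=\prod_sf^{\la^{(s)}}.
\]
The second equality is the hook formula.

For $1\le r\le m_s$, let $w_{s,r}\in\Oc_\varphi$ be the coefficient of
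$(x-z_s)^{m_s-r}$ in the Wronskian of the tautological map. These $m$ elements
generate $\mg_W\Oc_\varphi$. The Wronskian equals $\Wr(f_1,\dots,f_N)$ up to a unit
of $\Oc_\varphi[[\xi]]$. By multilinearity and \eqref{vdm}, $w_{s,r}$ lies in the
ideal generated by the monomials in the $u_a$ of weight at least $r$.

Let $\ell$ be a common multiple of $1,\dots,m$, and put
$\mathfrak a=(u_a^{\ell/h_a})_a$ and $\mathfrak b=(w_{s,r}^{\ell/r})_{s,r}$. Both
ideals are generated by systems of parameters. The $\ell$-th power of a monomial of
weight at least $\ell$ lies in $\mathfrak a^\ell$. So $\mathfrak b$ is contained in
the integral closure of $\mathfrak a$. Therefore the Hilbert--Samuel multiplicities
satisfy $e(\mathfrak b)\ge e(\mathfrak a)$, see \cite[Chapter 11]{HS}.

In a regular local ring, the multiplicity of a system of parameters equals its
colength, and it is multiplied by $j$ when one parameter is raised to the power $j$.
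Thus
\[
\frac{\ell^m}{\prod_sm_s!}\,\dim\Oc_\varphi/\mg_W\Oc_\varphi\ \ge\
\frac{\ell^m}{\prod_ah_a}\,\dim A_{G,\varphi}.
\]
Using Corollary \ref{length}, Lemma \ref{isol} and \eqref{bound}, we get
\[
\dim A_{G,\varphi}\cdot\prod_sf^{\la^{(s)}}
\le\dim(E_{\bs\la})_\varphi\cdot\dim U_{\bs\la}
\le\dim(E_{\bs\la})_\varphi\cdot\prod_sf^{\la^{(s)}}.\qedhere
\]
\end{proof}

\subsection{Second main theorem}

\subsubsection{}\label{second}
{\bf Theorem.} {\it Under conditions \eqref{cond}, the maps $\psi_{GP}:A_G\to A_P$
and $\psi_{PL}:A_P\to A_L$ are isomorphisms. The $A_P$-module $E_{\bs\la}$ is
isomorphic to $A_P$ and to $A_P^*$.}

\begin{proof}
By Theorems \ref{thmGP} and \ref{thmPL}, every character of $A_L$ comes from a point
$\varphi\in C_G$. The corresponding generalized eigenspace is
$(E_{\bs\la})_\varphi$, which is cyclic by Lemma \ref{cyclic}. So $E_{\bs\la}$ is a
cyclic faithful $A_L$-module, that is, $E_{\bs\la}\cong A_L$.

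Summing Lemma \ref{mult} over the points of $C_G$ gives
\[
\dim A_G\le\dim E_{\bs\la}=\dim A_L\le\dim A_P\le\dim A_G .
\]
Hence both epimorphisms are isomorphisms. Each algebra
$A_{G,\varphi}=\Oc_\varphi/(u_1,\dots,u_m)$ is a complete intersection, hence
Gorenstein. So $A_G^*\cong A_G$ as $A_G$-modules.
\end{proof}

\section{Operators with polynomial kernel and Bethe algebra}\label{appl}

\subsection{Eigenvectors}
The following statements are immediate from Theorem \ref{second}.

\subsubsection{}
{\bf Corollary.} {\it
\begin{enumerate}
\item[(i)] The algebra $A_L$ is Frobenius, and it is a maximal commutative
subalgebra of $\End E_{\bs\la}$.
\item[(ii)] Every common eigenspace of $A_L$ is one-dimensional. Taking the
eigenvalues of $\D$ gives a bijection between these eigenspaces and the points of
$C_P$. The multiplicity of a point is the dimension of the generalized eigenspace.
\item[(iii)] For all distinct $z_1,\dots,z_n$, the length of $C_P$ is the
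multiplicity of $L_\mu$ as a direct summand of $L_{\bs\la}$. \qed
\end{enumerate}}

\subsubsection{}\label{all}
{\bf Proposition.} {\it Let $D$ be a monic operator of order $N$ over $k(x)$ with $N$
polynomial solutions independent over $k(x^p)$. Then $D$ is a point of $C_P$ for some
data satisfying \eqref{cond}. Hence $D$ is the eigenvalue of $\D$ on a Bethe
eigenvector.}

\begin{proof}
The kernel of $D$ in $k[x]$ is a direct summand of rank $N$ over $k[y]$. It defines a
map $\varphi:\PP^1\to\Gr$ of some degree $\delta$. Choose points $z_s$ including all
zeros of the Wronskian, and define small partitions by
$\varphi(z_s^p)\in\Omega_{\la^{(s)}}(z_s)$.

Take the $N$ distinct degrees occurring in the subspace $\varphi(\infty)$. Add $p$ to
the smallest of them, and do this $\delta$ times. The resulting numbers are the
$\hat\mu_i$ of an admissible partition $\mu$. Counting the zeros of the Wronskian
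gives $|\mu|=\sum_s|\la^{(s)}|$. So $\varphi\in C_G$ and $D=D_\varphi$. Now apply
Theorem \ref{second}.
\end{proof}

\subsection{Commutative rings}
Let $\mu\ne\emptyset$ be any partition with at most $N$ parts, and put $d=\mu_1+N$.
Assume that $\la^{(s)}_1\le\mu_1$ and $\sum_s|\la^{(s)}|=|\mu|$. Let $R$ be a
commutative ring with elements $z_1,\dots,z_n$ such that $(d-1)!$ and all $z_s-z_r$,
$s\ne r$, are invertible.

Consider the Grassmannian of rank $N$ summands in the module of polynomials over $R$
of degree less than $d$. Let $A_G^R$ be the algebra of functions on the intersection
of the cells $\Omega_{\la^{(s)}}(z_s)$ with the cell of degrees
$\hat\mu_1,\dots,\hat\mu_N$. Define $\Sing L_{\bs\la}[\mu]$ using Weyl modules over
$R$, and define $D_\varphi$ by Wronskians as before.

\subsubsection{}\label{rings}
{\bf Theorem.} {\it Sending the coefficients of $D_\varphi$ to those of $\D$ defines
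an isomorphism of $A_G^R$ onto the Bethe algebra of $\Sing L_{\bs\la}[\mu]$. This
module is locally free of rank one over $A_G^R$.}

\begin{proof}
First let $R$ be a field of characteristic $p\ge d$. Then $\delta=0$, so
$A_G^R=A_G$. By the linkage principle, a summand of $L_{\bs\la}$ receiving a nonzero
map from $L_\mu$ has a highest weight $\nu$ with $|\nu|=|\mu|$ and
$\chi_\nu=\chi_\mu$. The $\hat\mu_i$ are the least nonnegative representatives of
their residues, so $\nu=\mu$. Hence $\Sing L_{\bs\la}[\mu]=E_{\bs\la}$, and Theorem
\ref{second} applies.

In general, the module $L_{\bs\la}$ is tilting over $\Z[1/(d-1)!]$. So
$\Sing L_{\bs\la}[\mu]$ is free over this ring and commutes with base change
\cite[Chapters II.B, II.E]{J}. It therefore suffices to treat
\[
R=\Z[1/(d-1)!]\bigl[z_s,\ (z_s-z_r)^{-1}\bigr]
\]
with variables $z_s$. This is a reduced Jacobson ring. Its closed points have finite
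residue fields of characteristic at least $d$, where the theorem is already proved.

Over such a field, a point in the closures of all the cells lies in the cells
themselves. Otherwise its Wronskian would have more zeros than its degree. So the
intersection of the cells is projective over $R$ with finite closed fibers, and
$A_G^R$ is a finite $R$-module. By Nakayama's lemma it is generated as an algebra by
the coefficients of $D_\varphi$.

Evaluate a relation among these generators on the coefficients of $\D$. The result is
an endomorphism of a free $R$-module that vanishes at all closed points, so it is
zero. Thus $A_G^R$ acts on $\Sing L_{\bs\la}[\mu]$. Near a closed point of $\Spec R$,
a lift of a cyclic vector gives a map $A_G^R\to\Sing L_{\bs\la}[\mu]$ that is
bijective on the fiber. Since the target is $R$-flat, the map is bijective near that
point.
\end{proof}

\section{Appendix. Two examples}

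\subsection{Characteristic three}
Let $N=2$, $p=3$, $n=4$, $\la^{(s)}=(1,0)$, $\mu=(2,2)$, and $W=\prod_s(x-z_s)$. Here
$p=\mu_1+N-1$, just below the range of Theorem \ref{rings}. The $S_4$-module
$\Sing L_{\bs\la}[\mu]$ has two composition factors, the trivial and the sign
representation, and $E_{\bs\la}$ is the sign representation. By \eqref{B2}, the
corresponding eigenvalues of $\D$ are
\[
\p^2-\frac{W'}{W}\,\p\qquad\text{and}\qquad\p^2-\frac{W'}{W}\,\p+\frac{W''}{W}.
\]

If the coefficient of $x^2$ in $W$ is nonzero, then $W$ has no primitive, and the
first operator is not in $C_P$. So the quotient by the kernel of the Shapovalov form
is necessary.

If $W=x^4-1$, the only point of $C_P$ has kernel generated over $k[x^3]$ by $1$ and
$x^5+x$. It has no solution of degree $\hat\mu_2=2$. So curves in the Grassmannian
cannot be replaced by points of the classical Schubert cell.

\subsection{A nonreduced algebra}
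Let $N=3$, $p=73$, $(z_1,z_2)=(0,1)$, $\la^{(1)}=(3,1,0)$, $\la^{(2)}=(2,1,0)$ and
$\mu=(4,2,1)$. The conditions at $0$ and $\infty$, together with the absence of
simple zeros at $1$, give a basis
\[
x^j\bigl(1+(c-j)(x-1)\bigr),\qquad j=0,2,5 .
\]
The remaining condition at $1$ is $3c^2-17c+18=0$. The discriminant of this equation
is $73$, so $A_L\cong k[\varepsilon]/(\varepsilon^2)$. Any two distinct points are
affinely equivalent to $0,1$. Thus this Bethe algebra is not diagonalizable for any
choice of the points, and Theorem \ref{second} does not reduce to a count of
eigenvalues.

\end{document}
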